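\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\dt}{\frac{d}{d\tau}}

\begin{document}

\title{\bf A Short Proof of the Hydrodynamic Limit of the Boltzmann Equation to a Contact Discontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang, Wang and Yang proved that a weak contact discontinuity of the Euler equations is the limit of global solutions of the Boltzmann equation, with rate $\eps^{1/4}$ in the Knudsen number away from the jump. We give a short proof of their theorem, for the same collision kernels and with an additional decay in time. The equation is linearized at the contact wave, and the whole nonlinearity is estimated once as a source term. The energy is a single quadratic form, with one velocity weight, one space derivative and no time derivative.
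\end{abstract}

\section{Introduction}

A rarefied gas whose state depends on one space variable obeys the Boltzmann equation
\begin{equation}\label{boltz}
f_t+\xi_1f_x=\frac1\eps Q(f,f),\qquad x\in\R,\quad t\ge0,\quad \xi\in\R^3,
\end{equation}
with Knudsen number $\eps>0$ and collision operator
\[
Q(f,g)=\frac12\int_{\R^3}\!\int_{\mathbb S^2_+}
\big[f(\xi')g(\xi_*')+f(\xi_*')g(\xi')-f(\xi)g(\xi_*)-f(\xi_*)g(\xi)\big]B\,d\Omega\,d\xi_* .
\]
Here $\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$ and $\xi_*'=\xi+\xi_*-\xi'$, and $\mathbb S^2_+$ is the hemisphere on which the angle $\hat\theta$ between $\Omega$ and $\xi-\xi_*$ is at most $\pi/2$. We take
\begin{equation}\label{kernel}
B=|\xi-\xi_*|^\kappa b(\hat\theta),\qquad 0\le\kappa\le1,\qquad b\ge0,\qquad 0<\int_{\mathbb S^2_+} b\,d\Omega<\infty .
\end{equation}
This covers hard spheres, as well as hard potentials and Maxwellian molecules with angular cut-off.

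As $\eps\to0$, one expects $f$ to approach a local Maxwellian
\[
M_{[\rho,u,\theta]}=\rho\,(2\pi R\theta)^{-3/2}e^{-|\xi-u|^2/(2R\theta)}
\]
whose density, velocity and temperature solve the compressible Euler equations; $R$ is the gas constant. For smooth flows this was proved by Nishida \cite{N} and Caflisch \cite{C}, and for flows with non-interacting shocks by Yu \cite{Y}. Huang, Wang and Yang \cite{HWY} treated the contact discontinuity, with an estimate valid for all time. Superpositions of waves were studied in \cite{HWY2,HWWY} and by Choe, Kang and Kim \cite{CKK}. A recent preprint of Chen and Kim \cite{CK} treats flows of small total variation for hard spheres.

Our aim is a simpler proof of the main result of \cite{HWY}, their Theorem 2.1. The proof given there splits $f$ around its own local Maxwellian, following Liu, Yang and Yu \cite{LYY}. This leads to a quasilinear system of Navier--Stokes type, in which the projections and the inverse collision operator depend on the unknown. Closing the estimates then takes a relative entropy and all space-time derivatives up to order two.

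We keep the equation semilinear. After scaling to Knudsen number one, the problem starts at the large time $\tau=1/\eps$, and the perturbation $g$ of the contact wave should have size $\tau^{-1/4}$ in $H^1$. At exactly this size, one interpolation inequality bounds all of $Q(g,g)$, including its fluid part, by the dissipation (Lemma \ref{lem:N}). What remains is linear. Up to errors of the same size its coefficients are constant, except in one explicit $5\times5$ matrix, and six short energy identities finish the proof.

Several ingredients are borrowed. The diffusion profile, and the use of an anti-derivative which grows while its derivative decays, come from Huang, Matsumura and Xin \cite{HMX}, Huang and Yang \cite{HY}, and Huang, Xin and Yang \cite{HXY}. The scaling is the usual one, cf.\ \cite{HWY2,CKK}. Linear micro-macro splittings along a given profile were used for shocks by Liu and Yu \cite{LY} and by M\'etivier and Zumbrun \cite{MZ}. Our corrector $q$ combines the Chapman--Enskog correction with a compensating function in the sense of Kawashima \cite{K}. We work in Eulerian coordinates, where the anti-derivative must be transformed to recover the structure it has in Lagrangian coordinates. Transformations for this purpose appear in the work of Duan, Huang, Li and Xu \cite{DHLX1,DHLX2}.

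We now fix notation. Let $\mu=M_{[\rho_*,0,\theta_*]}$ be a global Maxwellian. With $s=\sqrt{R\theta_*}$, the substitution $f=\rho_*s^{-3}\tilde f(x/s,t,\xi/s)$ only multiplies $b$ by a constant, so we assume $R=\rho_*=\theta_*=1$. For functions of $\xi$ put
\[
\langle f,g\rangle=\int\frac{fg}{\mu}\,d\xi,\qquad |f|^2=\langle f,f\rangle,\qquad
|f|_\pm=|\nu^{\pm1/2}f|,\qquad \nu=(1+|\xi|)^\kappa ,
\]
and call the corresponding spaces $H_+\subset H\subset H_-$. For functions of the space variable with values in these spaces, $\|\cdot\|$ and $\|\cdot\|_\pm$ are the $L^2$ norms, $\|\cdot\|_1$ and $\|\cdot\|_{1,\pm}$ are the $H^1$ norms, and $(\cdot,\cdot)$ is the $L^2$ pairing. The same symbols serve for $\R^5$-valued functions. On a compact time interval $I$ we use the space
\[
X(I)=C\big(I;H^1(\R;H)\big)\cap L^2\big(I;H^1(\R;H_+)\big).
\]
The positive constants $c$ and $C$ depend only on $B$ and $\mu$.

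The collision invariants
\[
\varphi_0=\frac{|\xi|^2-5}{\sqrt{10}},\qquad \varphi_i=\xi_i\quad(i=1,2,3),\qquad \varphi_4=\frac{|\xi|^2}{\sqrt{15}}
\]
are orthonormal in $L^2(\mu\,d\xi)$. The moments and fluxes of $f$ are
\[
\Pi f=\int\varphi f\,d\xi\in\R^5,\qquad \Pi_1f=\Pi(\xi_1f),
\]
and $e_0,\dots,e_4$ is the standard basis of $\R^5$. We call $f$ \emph{microscopic} if $\Pi f=0$. Every $Q(f,g)$ is microscopic.

Two classical estimates on $Q$ will be used. First, $L=2Q(\mu,\cdot)$ is symmetric for $\langle\cdot,\cdot\rangle$, it annihilates each $\varphi_j\mu$, and for some $\sigma>0$
\begin{equation}\label{gap}
-\langle Lh,h\rangle\ge\sigma|h|_+^2\qquad\text{for all microscopic }h\in H_+ .
\end{equation}
See Grad \cite{G}. The left side increases with $b$, so it suffices to know this for the angular factor $\min(b,\cos\hat\theta)$, which satisfies Grad's cut-off. Second, cf.\ \cite{GPS},
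\begin{equation}\label{bil}
|Q(f,g)|_-\le C\big(|f|_+|g|+|f|\,|g|_+\big).
\end{equation}
To see \eqref{bil}, let $W$ be one of the four products in $Q$. Since $\iint B\mu(\xi_*)\,d\Omega\,d\xi_*\le C\nu$, the Cauchy--Schwarz inequality gives
\[
\Big|\iint BW\,d\Omega\,d\xi_*\Big|_-^2\le C\iiint \frac{BW^2}{\mu(\xi)\mu(\xi_*)}\,d\Omega\,d\xi_*\,d\xi .
\]
The collisional change of variables removes the primes from $W$, and $\int B\,d\Omega\le C(\nu(\xi)+\nu(\xi_*))$.

Apart from these properties of $L$, the only result we quote is Lions' theorem on linear evolution equations, which is recalled in Section 3.

\section{Main result}

Consider the contact discontinuity with states $(\rho_\pm,0,\theta_\pm)$ on $\pm x>0$ and pressure $\rho_\pm\theta_\pm=1$, and put
\[
\delta=|\theta_+-1|+|\theta_--1| .
\]
Any contact discontinuity at rest has this form when $\mu$ is taken to be its left Maxwellian, and then $\delta=|\theta_+-\theta_-|$. Throughout, $\delta$ is small. The Maxwellians at rest with pressure one, and their linearized operators, are
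\[
M_\theta=M_{[1/\theta,0,\theta]},\qquad L_\theta=2Q(M_\theta,\cdot).
\]
In the variables
\begin{equation}\label{scale}
y=\frac x\eps,\qquad \tau=\frac{1+t}\eps,\qquad F(y,\tau,\xi)=f(x,t,\xi),
\end{equation}
equation \eqref{boltz} reads
\begin{equation}\label{unit}
F_\tau+\xi_1F_y=Q(F,F),\qquad \tau\ge\tau_0=1/\eps .
\end{equation}
Before stating the theorem we construct the contact wave, an approximate solution of \eqref{unit}.

\begin{lemma}\label{lem:inv}
Let $p$ be a polynomial such that $p\mu$ is microscopic. For $\theta$ near $1$ there is a microscopic $G_\theta$ with $L_\theta G_\theta=p(\xi/\sqrt\theta)M_\theta$, such that $\theta\mapsto(1+|\xi|)^kG_\theta\in H$ is smooth for every $k$.
\end{lemma}

\begin{proof}
By \eqref{bil}, $L_\theta$ is a smooth family of bounded maps between the microscopic subspaces of $H_+$ and $H_-$. It is invertible at $\theta=1$ by \eqref{gap} and the Lax--Milgram lemma. So for $\theta$ near $1$ there is a microscopic solution $\tilde G_\theta$, smooth with values in $H_+$. Fix $\lambda>1$ close to $1$. Since $B$ is homogeneous of degree $\kappa$ and $M_{\lambda^2\theta}(\lambda\xi)=\lambda^{-5}M_\theta(\xi)$, the function
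\[
G_\theta(\xi)=\lambda^{3+\kappa}\tilde G_{\lambda^2\theta}(\lambda\xi)
\]
is also a microscopic solution. It is smooth with values in $L^2(e^{\lambda^2|\xi|^2/2}d\xi)$, which gives every polynomial weight.
\end{proof}

The choice $p=\xi_1(|\xi|^2-5)$ provides, after division by $2\sqrt\theta$, a microscopic $G_\theta$ with
\[
L_\theta G_\theta=\xi_1\partial_\theta M_\theta .
\]
As $L_\theta$ commutes with $\xi\mapsto-\xi$, we may take $G_\theta$ odd. Put
\[
k(\theta)=-\int\xi_1|\xi|^2G_\theta\,d\xi,\qquad D(\rho)=\frac{k(1/\rho)}{5\rho}.
\]
Since $k(1)=-2\langle LG_1,G_1\rangle>0$, the function $D$ is smooth and positive near $1$.

The density of the wave is a self-similar solution $\rho=\varrho(y/\sqrt\tau)$ of
\begin{equation}\label{diff}
\rho_\tau=(D(\rho)\rho_y)_y,\qquad \rho(\pm\infty,\tau)=\rho_\pm ,
\end{equation}
cf.\ \cite{AP}. It is obtained by solving
\[
\varrho(\eta)=\rho_-+(\rho_+-\rho_-)\frac{\int_{-\infty}^\eta w}{\int_{\R}w},\qquad
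w(\eta)=\frac1{D(\varrho(\eta))}\exp\Big(-\int_0^\eta\frac{s\,ds}{2D(\varrho(s))}\Big).
\]
On continuous functions with values between $\rho_-$ and $\rho_+$, the right side of the first equation is a contraction in the maximum norm, with constant $C\delta$. Its fixed point satisfies $(D(\varrho)\varrho')'=-\eta\varrho'/2$, which is \eqref{diff}.

From here on, $\rho$ and $\theta=1/\rho$ denote these given functions of $(y,\tau)$, $\tau\ge1$. With $\omega=\delta e^{-cy^2/\tau}$, the formula for $\varrho$ and its derivatives give
\begin{equation}\label{gauss}
|\theta-\theta_\pm|\le C\omega\quad(\pm y>0),\qquad
|\partial_y^i\partial_\tau^j\theta|\le C\tau^{-i/2-j}\omega\quad(1\le i+j\le3).
\end{equation}
Define the contact wave by
\begin{equation}\label{wave}
\bar F=M_\theta+F_1,\qquad F_1=\theta_yG_\theta+m\,\xi_1M_\theta,\qquad
m=\frac{k(\theta)\theta_y}{5\theta}=-D(\rho)\rho_y .
\end{equation}

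\begin{lemma}\label{lem:wave}
The residual $r=\bar F_\tau+\xi_1\bar F_y-Q(\bar F,\bar F)$ satisfies $\Pi r=\cR_y$ with $\cR=-D(\rho)\rho_\tau e_1$. Moreover,
\begin{equation}\label{res}
|F_1|_++|F_{1y}|_+\le C\tau^{-1/2}\omega,\qquad \|r\|_{1,-}+\|\cR\|_1\le C\delta\tau^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Since $L_\theta F_1=\xi_1\partial_yM_\theta$, we have
\[
r=\partial_\tau M_\theta+(\partial_\tau+\xi_1\partial_y)F_1-Q(F_1,F_1).
\]
Lemma \ref{lem:inv} and \eqref{gauss} give the bound on $F_1$. With \eqref{bil}, they also bound $|r|_-$, $|r_y|_-$, $|\cR|$ and $|\cR_y|$ by $C\tau^{-1}\omega$. As $\|\omega\|\le C\delta\tau^{1/4}$, \eqref{res} follows.

Because $G_\theta$ is odd and microscopic, the integrals of $\bar F$ against $1,\xi_i,|\xi|^2$ are $\rho$, $m\delta_{i1}$, $3$, and those of $\xi_1\bar F$ are $m$, $\delta_{i1}$, $5\theta m-k(\theta)\theta_y=0$. By \eqref{diff}, $\rho_\tau+m_y=0$. Hence $\Pi r=m_\tau e_1=\cR_y$.
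\end{proof}

As initial datum we take the local Maxwellian with the same moments as $\bar F$:
\begin{equation}\label{data}
f_0^\eps(x,\xi)=M_{[\rho,\,u,\,\theta-|u|^2/3]}(\xi)\Big|_{(y,\tau)=(x/\eps,\,1/\eps)},\qquad u=(m/\rho,0,0).
\end{equation}
It is the Eulerian counterpart of the datum (3.20) in \cite{HWY}.

\begin{theorem}\label{main}
Assume \eqref{kernel}. There are positive constants $\delta_0,\eps_0,c,C$ such that for $\delta\le\delta_0$ and $0<\eps\le\eps_0$, equation \eqref{boltz} with datum \eqref{data} has a unique global solution $f^\eps$ with $f^\eps-f_0^\eps\in X([0,T])$ for every $T>0$. For all $t\ge0$ and $\pm x>0$,
\begin{equation}\label{est}
\int_{\R^3}\frac{\big(f^\eps(x,t,\xi)-M_{[\rho_\pm,0,\theta_\pm]}(\xi)\big)^2}{\mu}\,d\xi
\le C\delta^2\Big(\frac{\eps}{1+t}\Big)^{1/2}+C\delta^2e^{-\frac{cx^2}{\eps(1+t)}} .
\end{equation}
In particular, for every $x_0>0$,
\begin{equation}\label{rate}
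\sup_{\pm x\ge x_0}\big|f^\eps(x,t,\cdot)-M_{[\rho_\pm,0,\theta_\pm]}\big|
\le C\delta\,\eps^{1/4}\Big(1+\frac{\eps^{1/4}\sqrt{1+t}}{x_0}\Big).
\end{equation}
Both estimates also hold when $x$ is the Lagrangian mass coordinate.
\end{theorem}

\begin{remark}
Estimate \eqref{est} implies (2.13) of \cite{HWY}, with $\mathbf M_*=\mu$. Its consequence (2.14), the rate $\eps^{1/4}$ on $|x|\ge x_0$, is stated there without a range of times. By \eqref{rate} it holds, with a constant independent of $t$ and $\eps$, for $0\le t\le\eps^{-1/2}$. By \eqref{est} it holds for all $t\ge0$ on $|x|\ge x_0\sqrt{1+t}$. Some such restriction is needed both here and in \cite{HWY}, because the wave has width $\sqrt{\eps(1+t)}$ and eventually covers any fixed point.
\end{remark}

\section{Reformulated system}

Write $F=\bar F+g$. Then \eqref{unit} becomes
\begin{equation}\label{pert}
g_\tau+\xi_1g_y=Q(2\bar F+g,g)-r .
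\end{equation}
For $z\in\R^5$, let $E_\theta z$ be the unique linear combination of the functions $\varphi_jM_\theta$ with $\Pi E_\theta z=z$. It is smooth in $\theta$ with every polynomial weight, and $L_\theta E_\theta=0$. At $\theta=1$ we write $Ez=(z\cdot\varphi)\mu$. This function is orthogonal to all microscopic functions. We decompose
\[
g=E_\theta a+h,\qquad a=\Pi g,\qquad \Pi h=0 .
\]
Then \eqref{pert} takes the form
\begin{equation}\label{geq}
g_\tau+\xi_1g_y=Lh+N,\qquad N=2Q(M_\theta-\mu,h)+Q(2F_1+g,g)-r .
\end{equation}

The moments of \eqref{pert} give $a_\tau+(\Pi_1g+\cR)_y=0$. Suppose that $a(\tau_0)=V^{\rm in}_y$ with $V^{\rm in}\in L^2$, and put $V=V^{\rm in}-\int_{\tau_0}^\tau(\Pi_1g+\cR)\,ds$. Then
\begin{equation}\label{Veq}
V_y=a,\qquad V_\tau+A_\theta a+\Pi_1h=-\cR,\qquad\text{where } A_\theta=\Pi_1E_\theta .
\end{equation}
For $f=E_\theta z$, Gaussian integration gives $\int\xi_1\xi_if=\frac13\delta_{i1}\int|\xi|^2f$ and $\int\xi_1|\xi|^2f=5\theta\int\xi_1f$. Therefore
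\[
A_\theta z=\Big(\sqrt{5/2}\,(\theta-1)z_1,\ c_0z_4,\ 0,\ 0,\ c_0\theta z_1\Big),\qquad c_0=\sqrt{5/3}.
\]
Let $A$ be this matrix at $\theta=1$; it is symmetric. To remove the component of $A_\theta z$ along $e_0$, set
\[
Y=V+\sqrt{3/2}\,(\rho-1)V_4\,e_0,\qquad \Lambda={\rm diag}(1,\theta,1,1,1).
\]
Since $(\rho-1)\theta=1-\theta$, equation \eqref{Veq} becomes
\begin{equation}\label{Yeq}
Y_\tau+A\Lambda Y_y+\Pi_1h=-\cR+\sqrt{3/2}\,\big[\rho_\tau V_4+(1-\rho)(\Pi_1h)_4\big]e_0 .
\end{equation}
The matrix $A$ is constant and symmetric, and $\rho\Lambda A\Lambda=A$. This gives two exact cancellations:
\begin{equation}\label{cancel}
(\rho\Lambda Y,A\Lambda Y_y)=0,\qquad \big((\Lambda Y_y)_y,A\Lambda Y_y\big)=0 .
\end{equation}

Theorem \ref{main} will follow from a stability result which allows more general data.

\begin{theorem}\label{stab}
There are positive constants $\delta_1,\eps_0,C$ with the following property. Let $\tau_0\ge1/\eps_0$, and let $g^{\rm in}\in H^1(\R;H)$ satisfy $\Pi g^{\rm in}=V^{\rm in}_y$ and
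\[
\cI:=\delta+\tau_0^{-1/4}\|V^{\rm in}\|+\tau_0^{1/4}\|g^{\rm in}\|_1\le\delta_1 .
\]
Then \eqref{pert} has a unique solution with $g(\tau_0)=g^{\rm in}$ which lies in $X([\tau_0,\tau_1])$ for all $\tau_1>\tau_0$, and
\begin{equation}\label{decay}
\tau^{-1/4}\|V(\tau)\|+\tau^{1/4}\|g(\tau)\|_1\le C\cI\qquad(\tau\ge\tau_0).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For the datum \eqref{data} we have $\Pi g^{\rm in}=0$, so $V^{\rm in}=0$. The difference between that Maxwellian and $M_\theta$ is a smooth $H_+$-valued function of $(\theta,m)$ which vanishes at $m=0$. By \eqref{gauss} and \eqref{res},
\[
\|g^{\rm in}\|_{1,+}\le C\tau_0^{-1/2}\|\omega(\tau_0)\|\le C\delta\tau_0^{-1/4}.
\]
Hence $\cI\le C\delta$, and Theorem \ref{stab} applies. The two uniqueness classes agree, because $\bar F-F(\tau_0)\in X([\tau_0,\tau_1])$. For $\pm y>0$, Sobolev's inequality and \eqref{decay} give
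\[
|F-M_{\theta_\pm}|\le|g|+|F_1|+|M_\theta-M_{\theta_\pm}|\le C\delta\tau^{-1/4}+C\delta e^{-cy^2/\tau}.
\]
By \eqref{scale} this is \eqref{est}. The inequality $e^{-s}\le s^{-1/2}$ then yields \eqref{rate}.

The scaled mass coordinate is $Z=\int_0^y\!\int F\,d\xi\,dy'-\zeta(\tau)$. Here $\zeta=0$ if mass is counted from $y=0$, and $\zeta=\int_{\tau_0}^\tau(m+a_1)(0,s)\,ds$ if it is counted from the particle path issuing from that point. By \eqref{Veq}, $a_1=-(\Pi\mu)\cdot V_\tau$. So \eqref{gauss} and \eqref{decay} give $|\zeta|\le C\delta\sqrt\tau\le\sqrt\tau$. The density $\int F\,d\xi$ lies in $[\frac12,2]$. If $|Z|\ge2\sqrt\tau$, it follows that $y$ has the sign of $Z$ and $|y|\ge|Z|/4$. If $|Z|\le2\sqrt\tau$, then $e^{-cZ^2/\tau}$ is bounded below, while $|F-M_{\theta_\pm}|\le C\delta$ for both signs. In either case the estimate holds with $Z$ in place of $y$.
\end{proof}

We close this section with the linear theory. Lions' theorem \cite[Theorem 10.9]{B} concerns a Hilbert triple $\mathcal V\subset\mathcal H\subset\mathcal V'$ and a measurable, uniformly bounded family of operators $\mathcal L(\tau):\mathcal V\to\mathcal V'$ with $-\langle\mathcal Lv,v\rangle\ge c\|v\|_{\mathcal V}^2-C\|v\|_{\mathcal H}^2$. It states that $v_\tau-\mathcal Lv=\Sigma\in L^2(I;\mathcal V')$, with datum in $\mathcal H$, has a unique solution in $C(I;\mathcal H)\cap L^2(I;\mathcal V)\cap H^1(I;\mathcal V')$. Every function in this class satisfies $\dt\|v\|_{\mathcal H}^2=2\langle v_\tau,v\rangle$.

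The substitution $y\mapsto y+\tau\xi_1$ preserves all our $L^2$ and $H^1$ norms and turns $\partial_\tau+\xi_1\partial_y$ into $\partial_\tau$. By \eqref{gap} and \eqref{bil}, the theorem therefore applies to $v_\tau+\xi_1v_y-Lv=\Sigma$. On $I=[s,s']$ with $s'-s\le1$ it gives a unique solution, and
\begin{equation}\label{lin}
\|v\|_{X(I)}\le C\|v(s)\|_1+C\Big(\int_I\|\Sigma\|_{1,-}^2\,d\tau\Big)^{1/2}.
\end{equation}
The same substitution shows that
\begin{equation}\label{chain}
\frac12\dt\|v\|^2=(v_\tau+\xi_1v_y,v)
\end{equation}
whenever $\|v\|_+$ and $\|v_\tau+\xi_1v_y\|_-$ are square integrable in time.

\section{A priori estimate}

Let $g\in X([\tau_0,\tau_1])$ solve \eqref{pert}, with $\tau_0\ge1$ and $V$ as above. Assume that
\begin{equation}\label{apriori}
\tau^{1/4}\|g(\tau)\|_1\le\gamma\le1\qquad(\tau_0\le\tau\le\tau_1).
\end{equation}
The constants below do not depend on $\delta,\gamma,\tau_0,\tau_1$. We measure the dissipation and the errors by
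\[
\cD=\tau^{-1}\|V\|+\tau^{-1/2}\|a\|+\|a_y\|+\|h\|_{1,+},\qquad
\ell=(\delta+\gamma)\cD+\delta\tau^{-3/4}.
\]
By \eqref{gauss},
\begin{equation}\label{coef}
|\theta-1|+\tau^{1/2}|\theta_y|+\tau|\theta_{yy}|+\tau|\theta_\tau|\le C\delta .
\end{equation}
The product rule then gives
\begin{gather}
\|g\|_+\le C\tau^{1/2}\cD,\qquad \|g_y\|_+\le C\cD,\qquad \|g_y-Ea_y-h_y\|_+\le C\delta\cD,\label{gb}\\
\|Y-V\|\le C\delta\|V\|,\qquad \|Y_y-a\|\le C\delta\big(\|a\|+\tau^{-1/2}\|V\|\big),\label{Yb}\\
\|(\Lambda Y_y)_y-a_y\|\le C\delta\cD.\label{Yyy}
\end{gather}
The next lemma is the only nonlinear estimate of this section.

\begin{lemma}\label{lem:N}
$\|N\|_{1,-}\le C\ell$.
\end{lemma}

\begin{proof}
By \eqref{bil}, \eqref{res}, \eqref{coef} and \eqref{gb},
\[
\|Q(M_\theta-\mu,h)\|_{1,-}+\|Q(F_1,g)\|_{1,-}\le C\delta\|h\|_{1,+}+C\delta\tau^{-1/2}\|g\|_{1,+}\le C\delta\cD .
\]
Also $\sup_y|g|_+^2\le2\|g\|_+\|g_y\|_+\le C\tau^{1/2}\cD^2$. Hence \eqref{bil} and \eqref{apriori} give
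\[
\|Q(g,g)\|_{1,-}\le C\|g\|_1\Big(\sup_y|g|_++\|g_y\|_+\Big)\le C\tau^{1/4}\|g\|_1\cD\le C\gamma\cD .
\]
The residual $r$ is bounded in \eqref{res}.
\end{proof}

Write $v\simeq w$ if $\|v-w\|\le C\ell$, the norm being $\|\cdot\|_-$ for functions which depend on $\xi$. Then
\begin{align}
Y_\tau&\simeq-A\Lambda Y_y-\Pi_1h,\label{s1}\\
a_\tau&\simeq-Aa_y-\Pi_1h_y,\label{s2}\\
h_\tau+\xi_1h_y&\simeq Lh-Ea_\tau-\xi_1Ea_y.\label{s3}
\end{align}
Indeed, \eqref{s1} follows from \eqref{Yeq}, \eqref{res} and \eqref{coef}. Differentiating \eqref{Veq} gives \eqref{s2} with error $-((A_\theta-A)a+\cR)_y$; in particular $\|a_\tau\|\le C(\cD+\ell)$. By \eqref{geq}, the error in \eqref{s3} is $N-(\partial_\tau+\xi_1\partial_y)[(E_\theta-E)a]$, whose norm is at most $C\ell+C\delta(\|a_\tau\|+\cD)\le C\ell$.

One corrector will supply the dissipation of $a$ at both orders. The function $\xi_1Ez-EAz$ is microscopic, and it is a polynomial times $\mu$. Lemma \ref{lem:inv} at $\theta=1$ gives a microscopic $Kz$, linear in $z$ and lying in $H$ with every polynomial weight, such that
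\[
LKz=\xi_1Ez-EAz .
\]
Define $K^*$ by $z\cdot K^*f=\langle f,Kz\rangle$. The maps $f\mapsto K^*f$ and $f\mapsto K^*(\xi_1f)$ are bounded from $H_-$ to $\R^5$, and $K^*E=0$. The symmetry of $L$ gives $K^*Lh=\Pi_1h$. For a constant $\beta_0>0$, put
\[
q=K^*h-\beta_0Ja,\qquad Jz=z_1e_4 .
\]
From \eqref{s2} and \eqref{s3} we get
\begin{equation}\label{s4}
q_\tau\simeq\Pi_1h+(Sa+S'h)_y,
\end{equation}
where $Sz=\beta_0JAz-K^*(\xi_1Ez)$ and $S'h=\beta_0J\Pi_1h-K^*(\xi_1h)$.

\begin{lemma}\label{lem:Q}
For small $\beta_0>0$, the form $\cQ(z)=z\cdot Sz-\beta_0Az\cdot Jz$ is positive definite on $\R^5$.
\end{lemma}

\begin{proof}
We have
\[
\cQ(z)=-\langle LKz,Kz\rangle+\beta_0c_0(z_4^2-z_1^2).
\]
By \eqref{gap} the first term is nonnegative, and it vanishes only if $Kz=0$. In that case $\xi_1(z\cdot\varphi)$ is a collision invariant, so $z\cdot\varphi$ is constant. For $z\ne0$ this forces $z_1=0$ and $z_4\ne0$. Thus, on the unit sphere, the second term is positive in a neighborhood of the zeros of the first. Outside that neighborhood the first term has a positive lower bound.
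\end{proof}

Fix such a $\beta_0$. The identities below hold for almost every $\tau$, and the quantities differentiated are absolutely continuous. Indeed, $Y\in C(H^2)\cap C^1(H^1)$, the functions $a,q\in C(H^1)$ have time derivatives in $L^2(L^2)$, and \eqref{chain} applies to $h$ and to $g_y$.

\subsection{Lower order estimate}

Let
\[
\cE_1=\tfrac12(\rho\Lambda Y,Y)+(Y,q).
\]
Note that $\|Y\|\le C\tau\cD$ and $\|a\|+\|h\|+\|q\|\le C\tau^{1/2}\cD$. Pair \eqref{s1} with $\rho\Lambda Y$, and use \eqref{cancel} and \eqref{coef}. This gives
\[
\frac12\dt(\rho\Lambda Y,Y)=-(Y,\Pi_1h)+O(\tau\cD\ell).
\]
By \eqref{Yb}, both $Y_y$ and $\Lambda Y_y$ differ from $a$ by at most $C\delta\tau^{1/2}\cD$ in $L^2$. So \eqref{s4} and \eqref{s1} give
\[
\dt(Y,q)=(Y,\Pi_1h)-(a,Sa+S'h)-(Aa+\Pi_1h,\,K^*h-\beta_0Ja)+O(\tau\cD\ell).
\]
In the sum, $(Y,\Pi_1h)$ cancels, and the terms quadratic in $a$ add up to $-\int\cQ(a)\,dy$. Lemma \ref{lem:Q} and Young's inequality yield
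\begin{equation}\label{low}
\dt\cE_1+c\|a\|^2\le C\|h\|^2+C\tau\cD\ell .
\end{equation}
For small $\delta$, \eqref{Yb} also gives
\begin{equation}\label{E1}
\tfrac14\|V\|^2-C\|g\|^2\le\cE_1\le\|V\|^2+C\|g\|^2 .
\end{equation}

\subsection{Higher order estimate}

Pair \eqref{s1} with $-(\Lambda Y_y)_y$. By \eqref{cancel}, \eqref{coef} and \eqref{Yyy},
\[
\frac12\dt(\Lambda Y_y,Y_y)=(a_y,\Pi_1h)+O(\cD\ell).
\]
Pair \eqref{s3} with $h$. Since $(Ea_\tau,h)=0$,
\[
\frac12\dt\|h\|^2=(Lh,h)-(a_y,\Pi_1h)+O(\cD\ell).
\]
Differentiate \eqref{geq} in $y$ and pair it with $g_y$. By Lemma \ref{lem:N}, \eqref{gb} and $(Lh_y,Ea_y)=0$,
\[
\frac12\dt\|g_y\|^2=(Lh_y,h_y)+O(\cD\ell).
\]
By \eqref{gap}, the sum of these three right sides is at most $-\sigma\|h\|_{1,+}^2+C\cD\ell$. Finally, \eqref{s2} and \eqref{s4} give
\begin{align*}
\dt(a,q_y)&=(a_\tau,q_y)-(a_y,q_\tau)\\
&=-(Aa_y+\Pi_1h_y,\,K^*h_y-\beta_0Ja_y)-(a_y,\,\Pi_1h+Sa_y+S'h_y)+O(\cD\ell)\\
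&\le-c\|a_y\|^2+C\|h\|_1^2+C\cD\ell ,
\end{align*}
because the terms quadratic in $a_y$ add up to $-\int\cQ(a_y)\,dy$. Let
\[
\cE_2=\tfrac12\big[(\Lambda Y_y,Y_y)+\|h\|^2+\|g_y\|^2\big]+\beta_1(a,q_y).
\]
For a small fixed $\beta_1>0$ we obtain
\begin{equation}\label{high}
\dt\cE_2+c\big(\|a_y\|^2+\|h\|_{1,+}^2\big)\le C\cD\ell .
\end{equation}
The norms $\|g\|_1$ and $\|a\|_1+\|h\|_1$ are equivalent, so $|(a,q_y)|\le C\|g\|_1^2$. In view of \eqref{Yb}, we can also choose $\beta_1$ so that
\begin{equation}\label{E2}
c\|g\|_1^2-C\delta^2\tau^{-1}\|V\|^2\le\cE_2\le C\|g\|_1^2+C\delta^2\tau^{-1}\|V\|^2 .
\end{equation}

\section{The proof of Theorem 3.1}

Under the assumption \eqref{apriori}, consider
\[
\cE=\cE_1+\beta_2\tau\cE_2 .
\]
Differentiating the factor $\tau$ produces $\beta_2\cE_2$. By \eqref{E2}, this is at most
\[
C\beta_2\big(\|a\|^2+\|a_y\|^2+\|h\|_1^2+\tau\cD\ell\big).
\]
Fix $\beta_2>0$ so small that the term in $\|a\|^2$ is absorbed by the left side of \eqref{low}. Then choose $\eps_0$ small, so that $\beta_2\tau\ge\beta_2/\eps_0$ is large. The left side of \eqref{high}, multiplied by $\beta_2\tau$, now absorbs the terms in $\|a_y\|^2$ and $\|h\|_1^2$, including the one in \eqref{low}. Thus
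\begin{equation}\label{sum}
\dt\cE+c\big(\|a\|^2+\tau\|a_y\|^2+\tau\|h\|_{1,+}^2\big)\le C\tau\cD\ell .
\end{equation}
For small $\eps_0$ and $\delta$, \eqref{E1} and \eqref{E2} give
\begin{equation}\label{equiv}
c\big(\|V\|^2+\tau\|g\|_1^2\big)\le\cE\le C\big(\|V\|^2+\tau\|g\|_1^2\big).
\end{equation}
In particular $c\tau^{-1}\|V\|^2\le\cE/(4\tau)$. Adding this to \eqref{sum}, we find
\[
\dt\cE+c\tau\cD^2\le\frac{\cE}{4\tau}+C(\delta+\gamma)\tau\cD^2+C\delta\tau^{1/4}\cD .
\]
If $\delta$ and $\gamma$ are small, Young's inequality gives
\[
\dt\cE\le\frac{\cE}{4\tau}+C\delta^2\tau^{-1/2},\qquad\text{that is,}\qquad
\dt\big(\tau^{-1/4}\cE\big)\le C\delta^2\tau^{-3/4}.
\]
Hence $\tau^{-1/2}\cE(\tau)\le\tau_0^{-1/2}\cE(\tau_0)+C\delta^2$. By \eqref{equiv},
\begin{equation}\label{closed}
\tau^{-1/4}\|V\|+\tau^{1/4}\|g\|_1\le C_1\cI\qquad\text{on }[\tau_0,\tau_1],
\end{equation}
with $C_1\ge1$ independent of $\gamma,\tau_0,\tau_1$.

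To construct the solution, write \eqref{pert} as
\[
g_\tau+\xi_1g_y-Lg=2Q(\bar F-\mu,g)+Q(g,g)-r .
\]
Let $I=[s,s']$ with $s\ge\tau_0$ and $s'-s\le1$. By \eqref{bil}, \eqref{gauss}, \eqref{res} and Sobolev's inequality, the norms of $Q(\bar F-\mu,g)$, $Q(g,\tilde g)$ and $r$ in $L^2(I;H^1(\R;H_-))$ are at most
\[
C\delta\|g\|_{X(I)},\qquad C\|g\|_{X(I)}\|\tilde g\|_{X(I)},\qquad C\delta,
\]
respectively. By \eqref{lin} there is therefore a $\gamma_0>0$, independent of $I$, such that for $\delta\le\gamma_0$ and $\|g(s)\|_1\le\gamma_0$ the contraction principle gives a unique solution in a ball of $X(I)$ of fixed radius greater than $\gamma_0$. Any solution in $X$ with the same datum lies in this ball when $s'$ is close to $s$, so it agrees with ours near $s$.

Fix $\gamma\le\gamma_0$ small enough for \eqref{closed}, and take $\delta_1$ small with $C_1\delta_1\le\gamma/2$. The continuous function $\tau^{1/4}\|g(\tau)\|_1$ is initially at most $\gamma/2$. By \eqref{closed} it cannot reach $\gamma$. The solution can thus be continued in steps of length one for all time, it is unique, and it satisfies \eqref{decay}. This proves Theorem \ref{stab}, and with it Theorem \ref{main}. \qed

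\begin{remark}
Nonnegativity is not part of the statement in \cite{HWY}, but it follows from the same two estimates on $Q$. Let $w=\max(-F,0)$, let $Q^+$ be the gain part of $Q$, and put $n[F]=\iint BF(\xi_*)\,d\Omega\,d\xi_*$. Since $M_\theta>0$, we have $\|w\|_+\le\|F_1+g\|_+$. The chain rule along characteristics gives
\[
\frac12\dt\|w\|^2\le\big(2Q^+(\max(F,0),w)-n[F]w,\,w\big).
\]
With $\mu$ in place of $F$, the right side is $(Lw+n[w]\mu,w)\le-c\|w\|_+^2+C\|w\|^2$. The difference is controlled by \eqref{bil}, which was proved term by term. As $\sup_y|F-\mu|$ is small, we get $\dt\|w\|^2\le C(1+\|g\|_{1,+}^2)\|w\|^2$. By Gronwall's inequality, $F\ge0$ if $F(\tau_0)\ge0$. In particular $f^\eps\ge0$.
\end{remark}

\end{document}
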